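# Stepon Modes of the Frenkel-Kontorova Model: The Complete Sequence of Degeneracy Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For golden mean spacing and strong pinning $K$, we find every potential strength $\lambda$ at which the lowest phonon of the two-parameter Frenkel-Kontorova model is a stepon mode. The potential is not truncated. The degeneracy curves form one infinite sequence, with exactly one curve for each generation of hidden dimers. They behave as $\lambda\propto K^{\nu}$ with $\nu=3,\,4,\,4,\,5,\,26/5,\,6,\,83/13,\dots$, and these exponents grow linearly with slope $1-1/\sqrt5$. The third curve lies a factor $\sqrt2$ above its earlier perturbative estimate.

---

In this paper we determine when the lowest phonon of the strongly pinned Frenkel-Kontorova (FK) chain is a *stepon mode*, an extended excitation whose hull is a series of step functions. Ketoja and Satija found these modes numerically [1] and interpreted them as Bloch waves on a decimated lattice with dimer defects [2,3]. From truncations of the potential they estimated three of the curves on which the modes occur, and they conjectured that higher orders explain the others [2]. We prove that the modes exist in the full model, obtain all the curves near the anti-integrable limit, and show that there are no others.

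The equilibrium positions and the phonons obey [4]

$$x_{n+1}+x_{n-1}-2x_n=-\frac K{2\pi}\sin 2\pi x_n,\tag{1}$$

$$\psi_{n+1}+\psi_{n-1}+\lambda\cos(2\pi x_n)\,\psi_n=E\psi_n .\tag{2}$$

As in Ref. [2], $\lambda>0$ is independent of $K$, the mean spacing is $\sigma=(3-\sqrt5)/2$, and $x_n=X(n\sigma+\phi)$ with $X$ the hull function that continues the anti-integrable limit [5]. The ordinary FK chain has $\lambda=K$.

A *step series* is a function on the circle made of absolutely summable jumps at the points $n\sigma$. By a *stepon* we mean a solution $\psi_n=\psi(n\sigma+\phi)$ in which $\psi$ is a step series with $\inf\psi>0$. A bounded positive solution can occur only at the top of the spectrum, so these are the nodeless modes at $E=E_{\max}$ that define the degeneracy curves.

In the random dimer model, a resonance inside each defect lets a wave pass without reflection [6]. The FK potential contains infinitely many generations of dimers, and our central result is that each generation resonates exactly once. Let $q_0=q_1=1$, $q_{k+1}=q_k+q_{k-1}$, and $\delta_k=[(\sqrt5-1)/2]^{k+1}$.

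**Theorem.** *There is $K_0$ such that, for $K\ge K_0$, the values of $\lambda$ admitting a stepon form an infinite sequence $\lambda_2<\lambda_3<\cdots$. Each $\lambda_m$ is continuous in $K$, and uniformly in $m$*

$$\lambda_m=\frac1{4\pi^2}\,P_m^{1/q_{m-2}}\,e^{O(m/K)},\tag{3}$$

$$P_2=K^3,\qquad P_3=K^4,\qquad P_{k+2}=P_{k+1}P_k\,K^{2q_{k-2}}\,(2/K)^{(-1)^k}.\tag{4}$$

*The stepon at $\lambda_m$ is unique up to a factor. It is constant, up to a relative error $O(K^{-1/2})$, on the sublattice $|\theta|<\delta_m$.*

We first set up an exact decimation. We then show that any stepon must lie at a dimer resonance, and finally that each resonance carries exactly one stepon. Throughout, $K$ is large. Unless stated otherwise, constants and the limit $o(1)$ as $K\to\infty$ are uniform in $\lambda$ and in all indices.

We begin with the steps of the potential. With $X(\theta)=\frac12+\lfloor\theta\rfloor+\xi(\theta)$, Eq. (1) reads

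$$\frac K{2\pi}\sin2\pi\xi(\theta)=\xi(\theta+\sigma)+\xi(\theta-\sigma)-2\xi(\theta)+\chi(\theta),$$

where $\chi=-1,0,1$ on $(0,\sigma)$, $(\sigma,1-\sigma)$, $(1-\sigma,1)$. Inverting the sine gives a contraction of ratio $O(1/K)$ on $\sup|\xi|\le2/K$, whose $j$th iterate from zero has $O(j)$ jumps. Hence $\xi=\chi/K+O(K^{-2})$ is an odd step series.

The jumps $w_n$ of $X$ at $n\sigma$ satisfy $(2+c_n)w_n-w_{n+1}-w_{n-1}=c_0\delta_{n0}$, with $K-O(1/K)\le c_n\le K$. Therefore

$$w_n=w_{-n}>0,\qquad w_0=1+O(1/K),\qquad K\le w_n/w_{n+1}\le K+2\quad(n\ge0).$$

After a shift of the energy, Eq. (2) becomes

$$\psi(\theta+\sigma)+\psi(\theta-\sigma)=[z+U(\theta)]\psi(\theta),\qquad U=\lambda[\cos2\pi\xi(\theta)-\cos2\pi\xi(0^+)].\tag{5}$$

The function $U$ is even, vanishes at $0$, and increases on $(0,\frac12)$. Its jump at $n\sigma$ is $O(\lambda w_n/K)$.

Recall that $q_k\sigma\equiv-(-1)^k\delta_k \pmod 1$, and that $l\sigma$ is at distance at least $\delta_k$ from the integers if $0<|l|<q_{k+1}$. Put

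$$d_1=2\pi^2\lambda w_1/K,\qquad d_k=4\pi^2\lambda w_{q_k}/K\quad(k\ge2).$$

The jump at $\delta_k$ dominates all jumps closer to $0$, so for $|\theta|\le\frac12$

$$U(\theta)=d_k\,[1+O(1/K)]\qquad\text{if }\ \delta_k<|\theta|<\delta_{k-1}.\tag{6}$$

Next we divide the lattice into blocks. A *$k$-block* is a string $\theta,\theta+\sigma,\dots,\theta+q_k\sigma$ with $(-1)^k\theta\in(0,\delta_k)$. It is a *middle* block if $(-1)^k\theta\in(\delta_{k+2},\delta_{k+1})$. The two ends of a middle block lie on the same step (6), and they form the hidden dimer of that generation.

Every $(k+2)$-block consists of a $k$-block, a middle $(k-1)$-block and a $k$-block. By induction, the first returns to $I_{k+1}=(-\delta_{k+1},\delta_{k+1})$ are the middle $k$-blocks, the $(k+1)$-blocks and the $(k+2)$-blocks. A site with $|\theta|<\delta_{k+2}$ joins types $k+1$ and $k+2$. Every other site of $I_{k+1}$ joins types $k$ and $k+1$.

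The *central* $k$-block starts at $\theta_k=(-1)^k\delta_k/2$ and is exactly reflection symmetric. We call the $k$-block starting at $\theta_{k+2}$ the *outer* one. The central $(k+2)$-block consists of the outer $k$-block, the central $(k-1)$-block, and the mirror image of the outer block.

Let $\delta U(i)=U(\theta+i\sigma)-U(\theta_k+i\sigma)$ for $0<i<q_k$. If $(-1)^kl\sigma\in(0,\delta_k)$, then $|l|\ge q_{k+1}$, and by reflection $|l+q_k|\ge q_{k+1}$. For the middle interval both bounds improve to $q_{k+2}$. Summing the jumps gives

$$\sum_i|\delta U(i)|=O(d_{k+1}/K),\quad\text{and }O(d_{k+2}/K)\text{ for middle blocks.}\tag{7}$$

For the outer block only $|l|\ge q_{k+2}$ occurs, so

$$|\delta U(i)|\le C|d_{k+2}|(K+2)^i,\qquad|\delta U(i)|\le C|d_{k+1}|K^{-(q_k-i)}.\tag{8}$$

On a block of $N$ steps, let $f$ and $\tilde f$ solve Eq. (5) at the interior sites, with end values $(1,0)$ and $(0,1)$. Decimating the interior leaves self-energies $s=f(1)$ and $\tilde s=\tilde f(N-1)$, and a coupling $t=f(N-1)=\tilde f(1)$. The number $1/t$ is the determinant of the interior matrix. We write $\Gamma$ for the norm of the inverse of that matrix, and $\|f\|$ for the $\ell^2$ norm including the ends.

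A subscript $k$ denotes the central block, and an added prime denotes the outer block. Thus $t_0=t_1=1$, $s_0=s_1=0$, and $t_2=s_2=1/[z+U(\frac12)]$. The resolvent identity gives

$$s_k-s_k'=\sum\delta U f_kf_k',\qquad s_k-\tilde s_k'=\sum\delta U\tilde f_k\tilde f_k',\qquad t_k-t_k'=\sum\delta Uf_k\tilde f_k',\tag{9}$$

and likewise for any other $k$-block.

We now eliminate the dimer in the central $(k+2)$-block. With $b_k=z+U(\theta_{k-1})-s_{k-1}-\tilde s_k'$, the result for $k\ge1$ is

$$t_{k+2}=\frac{t_k'^2\,t_{k-1}}{b_k^2-t_{k-1}^2},\qquad s_{k+2}=s_k'+\frac{t_k'^2\,b_k}{b_k^2-t_{k-1}^2}.\tag{10}$$

With $\mu_k=\min|b_k\pm t_{k-1}|$, the same Schur complement gives

$$\begin{aligned}\|f_{k+2}\|&\le\|f'_k\|+C\,|t_k'|\,(\|\tilde f_k'\|+\|f_{k-1}\|)/\mu_k,\\ \Gamma_{k+2}&\le\max(\Gamma_k',\Gamma_{k-1})+C(\|\tilde f_k'\|^2+\|f_{k-1}\|^2)/\mu_k.\end{aligned}\tag{11}$$

Define

$$a_k=z-s_k-s_{k+1},\qquad\gamma_k=a_k-t_k-t_{k+1},\qquad\eta_k=b_k-t_{k-1},\qquad g_k=\eta_k-t_k'.$$

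Here $\gamma_k$ measures the failure of a constant wave to solve the decimated equation. Equation (10) yields the exact recursion

$$g_k=\gamma_{k-1}+v_k,\qquad\gamma_{k+1}=\gamma_k+h_k+\varepsilon_k,\qquad h_k=\frac{t_k'g_k}{t_k'+g_k},\tag{12}$$

where

$$\varepsilon_k=(s_k-s_k')+(t_k-t_k'),\qquad v_k=U(\theta_{k-1})+(s_k-\tilde s_k')+(t_k-t_k').$$

For $k=0$ the second relation holds with $h_0=1-2t_2$ and $\varepsilon_0=0$. Read backwards, the recursion is

$$h_k=g_{k+2}-g_{k+1}-\varepsilon_k+v_{k+1}-v_{k+2},\qquad g_k=\frac{t_k'h_k}{t_k'-h_k}.\tag{13}$$

To locate the resonances, we introduce the couplings that Eq. (10) would give if all dimers were deep:

$$T_0=T_1=1,\qquad T_2=1/d_1,\qquad T_{k+2}=T_k^2T_{k-1}/d_{k+1}^2.$$

Since $T_k\propto\lambda^{1-q_k}$, we can define numbers $\Lambda_k>0$ by

$$R_k:=d_k/T_{k-2}=(\lambda/\Lambda_k)^{q_{k-2}}\qquad(k\ge2).$$

The quantity $Q_k=R_kR_{k+1}/R_{k+2}$ satisfies $Q_2=d_2d_3/(d_1d_4)$ and $Q_kQ_{k-1}=d_k^2/(d_{k-1}d_{k+2})$. Hence

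$$Q_k=K^{2q_{k-2}}(2/K)^{(-1)^k}e^{O(q_k/K)}.\tag{14}$$

We also have $\ln Q_k=q_k\ln(\Lambda_{k+2}/\Lambda_{k+1})+q_{k-2}\ln(\Lambda_{k+1}/\Lambda_k)$. This recursion is stable because $q_{k-2}/q_k\le\frac12$. It follows that $\Lambda_m$ obeys Eqs. (3) and (4), and that $\Lambda_{k+1}/\Lambda_k=K^{\Delta_k}e^{O(1)}$, where

$$\Delta_2=1,\qquad q_k\Delta_{k+1}=q_{k-2}(2-\Delta_k)-(-1)^k.\tag{15}$$

The first values are $\Delta_2,\dots,\Delta_8=1,\,0,\,1,\,\frac15,\,\frac45,\,\frac5{13},\,\frac{181}{273}$, and Eq. (15) keeps $\Delta_k$ in $[0.48,0.62]$ for $k\ge9$. We obtain three facts:

- $\frac15\le\Delta_k\le1$ for $k\ne3$.
- $\Delta_k+\Delta_{k+1}$ equals $1$ for $k=2,3,5$ and exceeds $1.04$ otherwise.
- $\Lambda_4/\Lambda_3=\sqrt2+O(1/K)$.

Let $M=\ln K$ and $\rho=M^{-1/2}$. Put $\lambda_1^*=0$, $\lambda_3^*=\frac65\Lambda_3$, and $\lambda_m^*=M\Lambda_m$ for the other $m$. *Range $m$* is the set $\lambda_{m-1}^*\le|\lambda|<\lambda_m^*$. These ranges cover all couplings, so from now on we fix $m\ge2$ and write

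$$p=q_{m-1},\qquad p'=q_{m-2},\qquad B=|T_{m-2}|.$$

The notation $Y\lesssim Z$ means $|Y|\le K^{o(1)q_j}|Z|$, where $j\ge m$ is the highest block type under consideration. In range $m$ we have, in absolute value,

$$T_k\le M^{-q_k}d_{k+2},\qquad T_{k+1}\le(C/M)^{q_{k+1}}d_{k+2}\qquad(0\le k\le m-3),\tag{16}$$

$$d_m\lesssim B,\qquad K^{-p}B\lesssim T_j\lesssim B\quad(j=m-1,m),\tag{17}$$

$$T_{m-1}\ge\tfrac43d_{m+1},\qquad T_m\ge K^{-1/8}d_{m+1}.\tag{18}$$

There are two exceptions. For $m=4$, the first bound in (16) at $k=1$ is replaced by $T_1\le\frac56d_3$. For $m=2$, we read $T_2$ as $1/(1+|d_1|)$ in (17) and (18).

To verify these bounds, use $T_k=d_{k+2}(\Lambda_{k+2}/\lambda)^{q_k}$ and $d_{k+2}/d_{k+1}=K^{-q_k}e^{O(q_k/K)}$. The lower end of the range gives (16). The upper end, with the bounds on $\Delta_k$, gives (18), the estimate $d_m\lesssim B$, and the lower bounds in (17). The margin is large enough that (18) survives multiplication of $T_j$ by $e^{O(\rho q_j)}$. For the upper bounds in (17), with $m\ge3$, we have $T_m/T_{m-2}=T_{m-2}T_{m-3}/d_{m-1}^2$, which is at most $1$ by (16). Moreover, with $q_{-1}=0$,

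$$\frac{T_{m-1}}{T_{m-2}}=\frac{Q_{m-1}\,d_{m+1}}{R_{m-1}\,d_m}\lesssim K^{(-1)^m-q_{m-4}}\le1.$$

The first lemma controls the generations below the resonant one. It allows complex $z$ and $\lambda$. Let $(H_j)$ denote the condition $|a_j|<\rho|d_{j+2}|$.

**Lemma 1.** *Let $\lambda$ be in range $m\ge3$, let $|z|\le|d_2|$, and let $0\le k\le m-2$. Suppose $(H_j)$ holds for all $j<k$. Then every $j$-block with $2\le j\le k+2$ has the following properties.*

*(i) $t=T_je^{O(\rho q_j)}$, except that $t=T_4e^{O(1)}$ if $j=m=4$. Also $t/t_j=1+O(K^{-1-q_j})$.*

*(ii) $\|f\|+\|\tilde f\|=O(1)$ and $\Gamma=O(1/d_{j-1})$.*

*(iii) If $j\le m-1$, then $\sum_{i\ge1}(K+2)^i|f(i)|^2=O(1/K)$, and likewise for $\tilde f$ counted from its own end.*

*(iv) The quantities $s,\tilde s,t$ differ from their central values by $O(d_{j+1}/K)$, and by $O(d_{j+2}/K)$ for middle blocks. If $j\le m-1$, then $s_j'-s_j=O(d_{j+2}/K)$.*

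*Furthermore,*

$$a_{j+1}=a_j+O(d_{j+2}/K)\qquad\text{for }0\le j\le\min(k,m-3).\tag{19}$$

*Proof.* Type 2 has a single interior site, and $|d_1|\ge K|d_2|/3$, so its properties are immediate.

By (7), passing from the central $j$-block to another one is a perturbation with $\Gamma_j\sum|\delta U|=O(K^{-1-q_j})$. This also bounds the relative change in $f$ and in the determinant $1/t$. The weighted norm $(\sum_{i\ge1}(K+2)^i|f(i)|^2)^{1/2}$ changes by $O(K^{-1-q_j/3})$. It is therefore enough to treat central blocks.

In the step that produces type $j+2$, we have

$$b_j=a_{j-1}+U(\theta_{j-1})+s_j-\tilde s_j'=d_{j+1}[1+O(\rho)].$$

By (16), $|t_{j-1}/d_{j+1}|\le\rho$, or at most $5/6$ in the exceptional case. Hence $\mu_j\ge c|d_{j+1}|$ and $|t_j'|/\mu_j\le(C/M)^{q_j}$. The last numbers are summable, so (11) gives (ii). Outside the exceptional case, Eq. (10) gives

$$\ln(t_{j+2}/T_{j+2})=2\ln(t_j/T_j)+\ln(t_{j-1}/T_{j-1})+O(\rho).$$

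Since $q_{j+2}=2q_j+q_{j-1}$ and $\sum1/q_j<\infty$, this proves (i). In the exceptional case the last term is $O(1)$.

For (iii), type 3 is needed only when $|d_2|\ge cK$. Then $f_3(1)=O(1/K)$ and $f_3(2)=O(K^{-2})$. For $j\ge2$, the second dimer site lies at distance $q_{j+1}$ from the left end. The weighted norm of $f_{j+2}$ therefore exceeds that of $f_j'$ by at most

$$C(K+2)^{q_{j+1}/2}\,|t_j/d_{j+1}|\le CK^{-q_{j-2}/2}\qquad(j+2\le m-1),$$

where we used (16). These increments sum to $O(K^{-1/2})$.

Property (iv) follows from (7)–(9), (ii) and (iii). Finally, $a_{j+1}-a_j=s_j-s_j'+O(t_j^2/d_{j+1})$ for $j\ge1$, and $a_1-a_0=-t_2$. Together with (16), this gives (19). ∎

For $m=2$ only types $0,1,2$ are needed. We will meet two cases: real parameters with $\frac12\le z\le2$, and $|z-1|<\frac12$ with $|\ln d_2|<\frac1{10}$. In both, (i)–(iv) hold by inspection, with $|t_2|$ comparable to $1/(1+|d_1|)$.

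We now show that a stepon forces the resonance $d_m\approx t_{m-2}$.

**Lemma 2.** *If a stepon exists for a real $\lambda$ in range $m$, then $(H_k)$ holds for $k\le m-3$, and*

$$d_m/t_{m-2}=1+O(1/K),\tag{20}$$

$$|g_k|+|\gamma_k|\le CK^{-4/5}\,100^{m-k}\,d_{m+1}\qquad(k\ge m).\tag{21}$$

*For $m=2$ we also have $z=1+O(1/K)$.*

*Proof. Step 1: large scales.* In this step only, constants may depend on $\psi$, $K$ and $\lambda$.

The sequences $\psi(n\sigma\pm0)$ solve equations whose potentials differ by $O(K^{-|n|})$. Their Wronskian tends to zero as $n\to\pm\infty$, so it is $O(K^{-|n|})$. Their ratio then has increments $O(K^{-|n|})$ and tends to $1$. Thus the jumps of $\psi$ are $O(K^{-|n|})$.

Two stepons at the same parameters are proportional, since a nonzero Wronskian would make their ratio unbounded. In particular $\psi$ is even.

Positivity of $\psi$ makes every interior matrix positive definite. On any $k$-block it gives

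$$0\le f\le\psi/\psi_0,\qquad 1/t=\psi_0\psi_N\sum_i(\psi_i\psi_{i+1})^{-1}=O(q_k).$$

By evenness, $s_k+t_k=\psi(\theta_k+\sigma)/\psi(\theta_k)$. Only jumps with $|n|\ge q_{k+2}$ separate $\theta_k$ from $-\theta_{k+1}$. Equation (5) at $\theta_k$ therefore gives $\gamma_k=O(K^{-q_{k+2}})$, and hence $g_k=O(K^{-q_{k+1}})$.

Evaluating Eq. (5) near $\theta=0$ and near $\sup\psi$ gives $0\le z\le2$. At $\theta_1$ it gives $z+U(\theta_1)>1$, so $z\ge\frac12$ when $m=2$.

*Step 2: the deep generations.* Suppose $(H_j)$ holds for $j<k$, where $k\le m-3$. On $I_{k+1}$ the decimated equation is

$$\alpha(\theta)\psi(\theta)=\tau_+\psi(\theta_+)+\tau_-\psi(\theta_-),\tag{22}$$

where $\theta_\pm$ are the neighboring returns and $\tau_\pm>0$ are the block couplings. By Lemma 1, $\alpha=a_k+O(d_{k+2}/K)$ for $|\theta|<\delta_{k+2}$, and $\alpha=a_k+d_{k+2}[1+O(1/K)]$ elsewhere.

Since $\alpha>0$, we get $a_k\ge-Cd_{k+2}/K$. At a site where $\psi$ is nearly maximal on $I_{k+1}$, we have $\alpha\le1.01(\tau_++\tau_-)$. By (16), the couplings of type $k$ are below $0.9\,d_{k+2}$, and the others are $O(d_{k+2}/M)$. Hence $a_k\le Cd_{k+2}/M$. This proves $(H_k)$ by induction.

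Lemma 1 now covers the blocks of types $m-2$, $m-1$ and $m$ that join the sites of $I_{m-1}$. We call these blocks and sites *basic*. On $I_{m-1}$ we have $\alpha-a_{m-2}=O(d_m)+O(t_{m-2}^2/d_{m-1})\lesssim B$. The maximum argument and (17) then give $\alpha\lesssim B$ at every basic site. For $m=2$ this follows directly from $\alpha\le z+U$.

*Step 3: the error terms above level $m$.* We claim that

$$|\varepsilon_j|+|v_j|\le K^{-0.9(j-m)}\min(d_{m+1},t_m',\dots,t_j')\qquad(j>m).\tag{23}$$

A $j$-block is a chain of basic blocks, of which $L_j=q_{j-m+1}$ have type $m-1$ or $m$. We have $q_j=L_jp+L_{j-1}p'$. By (17) and (22), a nonnegative solution grows across such a block by a factor $\lesssim K^p$. Across a block of type $m-2$ it grows by a factor $\lesssim1$.

Equation (22) at the two ends of the $j$-block gives $t^2\le\alpha_{\rm left}\alpha_{\rm right}$, so $t\lesssim B$. At the last interior basic site, $f=t/\tau$, where $\tau$ is the last basic coupling. Consider a basic site with $L'$ of the $L_j$ blocks on its left and $L''$ on its right. Propagating from the two ends, and using $f\le\psi/\psi_0$ on the left, gives

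$$f\lesssim K^{pL'},\qquad f\lesssim(t/B)K^{pL''}.\tag{24}$$

By Lemma 1(ii), we conclude that for $y=f$ or $\tilde f$, at all sites,

$$y\lesssim K^{p\lfloor L_j/2\rfloor},\qquad y/t\lesssim K^{pL_j}/B.\tag{25}$$

In particular $t\gtrsim d_{m+1}K^{-p(L_j-1)}$.

For the central or the outer block, put $S=d_{j+1}+\sum|\delta U|y^2$, with $\delta U$ as in (8). We show that

$$S\lesssim K^{-L_{j-1}p'}\min\big(t,\ d_{m+1}K^{-p(L_{j-1}-1)}\big).\tag{26}$$

Let $j\ge m+2$. We have $d_{j+1}\lesssim d_mK^{-(L_{j+1}-1)p-(L_j-1)p'}$. By (25), the ratios of $S$ to the two entries of the minimum are $\lesssim K^{u_1}$ and $\lesssim K^{u_2}$, where

$$u_1=p\,(\lfloor L_j/2\rfloor+1-L_{j-1})-(L_j-1)p',$$

$$u_2=p\,(2\lfloor L_j/2\rfloor+1-L_j)-(L_j-1)p'.$$

Both exponents are at most $-L_{j-1}p'$ for $L_j=3,5,8,\dots$, because $\lfloor L_j/2\rfloor+1\le L_{j-1}$ and $p\le2p'$.

Let $j=m+1$, and let $A$ be the larger value of $y$ on the two interior basic sites. By (24), $A\lesssim K^p$, $A/t\lesssim K^p/B$ and $1/t\lesssim K^{2p}/B$. These sites are at distance at least $p$ from both ends. The second bound in (8) and Lemma 1(iii) therefore give $S\lesssim d_{m+2}(1+K^{-p}A^2)$. Hence $S\lesssim K^{-p'}d_{m+1}$ and $S/t\lesssim K^{-p'}$, which completes (26).

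Each difference in (9) is bounded by the sum of two such quantities $S$. Thus $t_j'/t_j=1+o(1)$. Since $q_j\le5L_{j-1}p'$ and $L_{j-1}\ge j-m$, the claim (23) follows.

*Step 4: backward induction.* Lemma 1(iv) gives $\varepsilon_m=O(d_{m+1}/K)$. Together with (18) and (23), this shows that

$$e_k:=|\varepsilon_k|+|v_{k+1}|+|v_{k+2}|\le K^{-4/5}100^{m-k}\min(d_{m+1},t_m',\dots,t_k')\qquad(k\ge m).$$

By (13), $|g_k|\le2(|g_{k+1}|+|g_{k+2}|+e_k)$ whenever the bracket is at most $t_k'/2$. Starting from a large $N$, downward induction gives

$$|g_k|\le2\sum_{i\ge k}3^{i-k}e_i+3^{N+1-k}\max(|g_N|,|g_{N+1}|).$$

The condition on the bracket holds at each stage. Indeed, the sum is $o(t_k')$, and by Step 1 the last term is negligible compared with $\min_{k\le N}t'_k\ge c/q_N$. Letting $N\to\infty$ and using $\gamma_k=g_{k+1}-v_{k+1}$ proves (21).

*Step 5: the resonance.* By (13), (21) and Lemma 1,

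$$h_{m-1}=d_{m+1}[1+o(1)]+O(K^{-1-p}t_{m-1}).$$

By (18), $|h_{m-1}|\le0.8\,t_{m-1}'$, so $|g_{m-1}|\le5|h_{m-1}|$. For $m\ge3$, one more application of (13), with (17), gives

$$h_{m-2}=d_m[1+O(1/K)]+O(t_{m-2}/K).$$

On the other hand, $h_{m-2}=t_{m-2}'(1-t_{m-2}'/\eta_{m-2})$ with $\eta_{m-2}\ge cd_{m-1}$. By (16) we first obtain $t_{m-2}=d_m[1+o(1)]$. Then $t_{m-2}/\eta_{m-2}=O(1/K)$, and (20) follows.

For $m=2$ we have $\varepsilon_1=0$. Hence $g_1=z+U(\theta_0)-2=O(d_3)$ and $1-2t_2=d_2[1+O(1/K)]$. Substituting $t_2=1/[z+U(\frac12)]$ gives $d_1/(2+d_1)=d_2[1+O(1/K)]$. Since $d_1/d_2=(K/2)[1+O(1/K)]$, both $d_2$ and $z$ equal $1+O(1/K)$. ∎

It remains to show that the resonance is attained, and only once.

**Lemma 3.** *Range $m$ contains exactly one $\lambda>0$ that admits a stepon.*

*Proof. Step 1: coordinates near the resonance.* Let $\lambda$ be complex with $|\ln(\lambda/\Lambda_m)|<\frac1{10}$. This disc lies in range $m$.

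Take $m\ge3$ and start from $a_0=z$. By (19) and Rouché's theorem, for each $k\le m-3$ the function $a_k$ maps the set of $z$ satisfying $(H_0),\dots,(H_k)$ conformally onto the disc of radius $\rho|d_{k+2}|$. On the last of these sets, (17) and $B\lesssim d_m$ give

$$g_m=a_{m-1}-t_{m-1}-t_m+v_m=a_{m-3}+O(K^{-1/2}d_{m-1}).$$

We may therefore replace $z$ by the coordinate $g_m$, on a disc of radius $\rho d_{m-1}(\Lambda_m)/3$. For $m=2$ we use instead $g_2=z-1+O(1/K)$ on $|z-1|<\frac12$, and the disc $|g_2|<\frac13$.

At fixed $g_m$, Lemma 1(i) gives

$$\ell:=\ln(d_m/t_{m-2})=p'\,[\ln(\lambda/\Lambda_m)+O(\rho)].$$

By Rouché's theorem we may replace $\lambda$ by $\ell$, with $|\ell|<p'/20$.

Put $\beta=d_{m+1}(\Lambda_m)$ and $r_k=K^{-3/4}10^{m-k}\beta$. For $|\ell|<\frac1{20}$ and $|g_m|<r_m$, Eq. (13) at $k=m-2$ gives

$$g_{m-1}=d_m\,[1-e^{-\ell}+O(1/K)].$$

Now prescribe a value $\gamma_m$ with $|\gamma_m|<r_m$. By (12), this amounts to the equation

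$$g_{m-1}=\frac{t_{m-1}'\zeta}{t_{m-1}'-\zeta},\qquad\zeta=\gamma_m-g_m+v_m-\varepsilon_{m-1}.$$

By (18), $|\zeta|\le0.8|t_{m-1}'|$, and the right side is $O(d_m/K)$. Rouché's theorem gives exactly one solution $\ell$, and it is $O(1/K)$. We obtain a domain $\Omega_m$ of parameters $(z,\lambda)$ on which $(g_m,\gamma_m)$ are holomorphic coordinates, ranging over the bidisc of radius $r_m$.

For $j=m-2,m-1,m$, the function $\ln t_j$ varies by $O(q_m)$ on the full domain of $(\ell/p',g_m)$, and it is real at the center. Cauchy's estimate shows that $\arg t_j=o(1)$ on $\Omega_m$. Also $\eta_{m-1}/t_{m-1}'=(1-\zeta/t_{m-1}')^{-1}$ is within $o(1)$ of the real interval $[1,5]$.

*Step 2: nested domains.* Define $\Omega_{k+1}\subset\Omega_k$ by $|g_{k+1}|,|\gamma_{k+1}|<r_{k+1}$. Write Eq. (10) as

$$\frac1{t_{j+2}}=\Big(\frac{\eta_j}{t_j'}\Big)^2\frac1{t_{j-1}}+\frac{\eta_j}{t_j'}\,\frac2{t_j'}.$$

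Using this, (11) and (18), induction on $j$ gives the following on $\Omega_k$, for $m\le j\le k+2$:

$$\arg t_j=o(1),\qquad|t_j|\ge4^{m-j}K^{-1/4}\beta,\qquad\|f_j\|\le C^{j-m+1},\qquad\Gamma_j\le C^{j-m+1}K^{1/4}/\beta.$$

To close the induction, note that for $m\le j\le k$

$$\eta_j/t_j'=1+g_j/t_j'=1+O(K^{-1/2}0.4^{j-m}).\tag{27}$$

These deviations are summable, so the arguments remain small and $\mu_j\ge|t_j'|/2$. The changes from central to outer blocks are also small and summable, by (7) and $|d_{j+1}|\le2K^{-2(j-m)}\beta$.

The same bounds give $\varepsilon_k=o(r_k)$, $v_{k+1}=o(r_k)$ and $h_k=g_k+o(r_k)$. Thus on $\Omega_k$

$$(g_{k+1},\gamma_{k+1})=(\gamma_k,\ \gamma_k+g_k)+o(r_k).$$

All preimages of the bidisc of radius $r_{k+1}$ lie in the bidisc of radius $r_k/2$. There the remainder has Lipschitz constant $o(1)$, by Cauchy's estimate. The contraction principle shows that $(g_{k+1},\gamma_{k+1})$ are coordinates on $\Omega_{k+1}$, with an inverse map of Lipschitz constant at most $3$.

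The radii shrink by a factor $10$ at each step, so the domains $\Omega_k$ close down on a single point. This point is real by conjugation symmetry. By Lemma 2, every stepon in range $m$ has its parameters in all the $\Omega_k$. This proves uniqueness.

*Step 3: the wave function.* At the limit point all $t_j$ and $b_j\pm t_{j-1}$ are positive. The interior matrices are then positive definite, so $\varphi_j=f_j+\tilde f_j$ is positive. It equals $1$ at both ends of the block.

For $k\ge m$, every $\theta$ occupies some position $i$ in a first-return block to $I_k$, of some type $j$. Set $\psi^{(k)}(\theta)=\varphi_j(i)$. This function equals $1$ on $I_k$ and has $O(q_k)$ jumps, all at points $n\sigma$.

Passing to $\psi^{(k+1)}$ replaces the string $\varphi_k,\varphi_{k-1},\varphi_k$ by $\varphi_{k+2}$, whose value on the dimer is $t_k'/\eta_k$. By (27) and the bounds of Step 2, the $\psi^{(k)}$ are uniformly bounded, and

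$$\sup|\psi^{(k+1)}-\psi^{(k)}|=O(K^{-1/2}0.4^{k-m}).\tag{28}$$

Since $\sum q_k\,0.4^k<\infty$, they converge to a nonnegative step series $\psi$.

The residual of $\psi^{(k)}$ in Eq. (5) is $O(\delta U)$ at interior sites. On $I_k$ it is $U+\gamma_{k-1}$ or $U+\gamma_k$. These tend to zero uniformly, so $\psi$ solves Eq. (5). By (28), $\psi=1+O(K^{-1/2})$ on $I_m$. Every orbit enters $I_m$ in bounded time, and a nonnegative solution has bounded ratios between neighboring sites. Hence $\inf\psi>0$. ∎

We can now finish the proof of the Theorem. Let $\lambda_m$ be the value given by Lemma 3. By (19), $a_j=O(d_{j+2}/K)$ for $j\le m-4$. For $1\le j\le m-4$ we also have $(t_{j-1}/d_{j+1})^2=O(1/K)$, because $\lambda_m/\Lambda_{m-3}\ge cK$. The proof of Lemma 1(i) then gives $t_{m-2}=T_{m-2}e^{O(p'/K)}$. With (20), this yields

$$\lambda_m=\Lambda_m\,[1+O(1/K)],$$

and Eq. (3) follows. The points $g_k=\gamma_k=0$ are nondegenerate zeros of maps that depend continuously on $K$, and they converge locally uniformly in $K$. Hence $\lambda_m$ is continuous. The statements about the mode itself were proved in Step 1 of Lemma 2 and Step 3 of Lemma 3. ∎

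Equations (3) and (4) give the asymptotic form of every degeneracy curve. The first seven are

$$4\pi^2\lambda\simeq K^3,\quad K^4,\quad\sqrt2\,K^4,\quad K^5,\quad2^{2/5}K^{26/5},\quad2^{1/8}K^6,\quad2^{4/13}K^{83/13}.$$

The first two agree with the leading terms found in Ref. [2]. For the third, the fourth-order truncation used there gave $K^4$, without the factor $\sqrt2$. To see the origin of the difference, put $4\pi^2\lambda=yK^4$. Then $d_4\simeq y/K^2$ and $T_2\simeq2/(yK^2)$, so the resonance $d_4=T_2$ requires $y^2=2$. The step $d_4$ is of order $\lambda K^{-6}$ and is absent from that truncation.

In general, the $m$th curve is set by a step of order $\lambda K^{-q_m-1}$, so the required order of perturbation grows exponentially with $m$. The exponent $\nu_m$ of the curve grows only linearly. Indeed, Eq. (15) gives $\Delta_k\to1-1/\sqrt5$ at a geometric rate, so $\nu_m=(1-1/\sqrt5)\,m+O(1)$.

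In summary, the band-edge stepons of the strongly pinned chain are in one-to-one correspondence with the generations of hidden dimers. Each is an exact solution that becomes a constant Bloch wave under decimation. At fixed $K\ge K_0$ they recur at arbitrarily large $\lambda$, and the number of them below $\lambda$ is of order $\ln\lambda/\ln K$ for large $\lambda$. None lies on the line $\lambda=K$, in agreement with the observed disappearance of degeneracy points at strong pinning [1]. Our argument does not give a numerical value of $K_0$. It does not follow the curves down to the pinning transition, and it does not decide whether states between the curves are localized.

The elimination of symmetric dimers used here builds on the decimations of Refs. [1,2] and resembles the molecular renormalization of Niu and Nori [7]. Extended states due to hidden dimers have also been studied in substitution chains with finitely many site types [8]. For potentials with infinitely many steps, the nearest results we know are the numerical study of electrons on the FK cantorus [9] and the spectral theorems for generic continuous potentials over low-complexity subshifts [10]. These do not address the stepon parameters.
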